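\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\balp}{\boldsymbol{\alpha}}
\newcommand{\blam}{\boldsymbol{\lambda}}
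\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Linear forms on a cubic hypersurface]{Values of linear forms on a cubic hypersurface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an integral cubic form with $h$-invariant $h$, and let $L_1,\ldots,L_r$ be real linear forms, no nontrivial real combination of which is rational. For $h>16+8r$, Chow found the asymptotic behaviour of a smooth count of the integer solutions to $C(\bx)=0$, $|\bL(\bx)-\btau|<\eta$. We give a short proof of his formula, using summation by parts, one fourth moment estimate and dominated convergence. The proof needs only $h>16+6r$. We also recover his theorems on generic linear forms and on equidistribution modulo one.
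\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Sargent \cite{Sar2014} showed, by means of unipotent flows, that under suitable conditions the values of irrational linear forms at the integer points of a quadric are equidistributed. Chow \cite{Cho2016} then proved a cubic analogue by combining the Hardy--Littlewood method with Freeman's form \cite{Fre2002} of the Davenport--Heilbronn method. In this note we prove Chow's theorem by a much shorter route, which also permits a weaker hypothesis.

The \emph{$h$-invariant} of a nonzero rational cubic form $C$ in $n$ variables is the smallest $h$ for which $C$ is a sum of $h$ products of a rational linear form and a rational quadratic form. Equivalently, it is the smallest codimension of a subspace of $\bQ^n$ on which $C$ vanishes. Clearing denominators affects neither $h$ nor the zeros of $C$, so, as in \cite{Cho2016}, we work with integer coefficients. By a \emph{weight} we mean a smooth function $w:\bR^n\to[0,\infty)$ which vanishes outside $(-1,1)^n$ and has $w(\bzero)>0$.

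\begin{thm}\label{thm1}
Let $C\in\bZ[x_1,\ldots,x_n]$ be a cubic form with $h$-invariant $h$. Let $L_1,\ldots,L_r$ be real linear forms in the same variables, such that $\balp\cdot\bL$ has an irrational coefficient for every nonzero $\balp\in\bR^r$. Suppose that
\begin{equation}\label{hyp}
h>16+6r.
\end{equation}
Fix $\btau\in\bR^r$, $\eta>0$ and a weight $w$, and let $N_w(P)$ be the sum of $w(\bx/P)$ over the solutions $\bx\in\bZ^n$ to
\begin{equation}\label{system}
C(\bx)=0,\qquad |\bL(\bx)-\btau|<\eta.
\end{equation}
Then, as $P\to\infty$,
\begin{equation}\label{asymp}
N_w(P)=(2\eta)^r\fS\chi_wP^{n-r-3}+o(P^{n-r-3}).
\end{equation}
Here
\[
\fS=\sum_{q=1}^\infty\ \sum_{\substack{1\le a\le q\\(a,q)=1}}q^{-n}S_{q,a},\qquad
S_{q,a}=\sum_{\bx\bmod q}e_q(aC(\bx)),
\]
and
\[
\chi_w=\int_{\bR^{r+1}}I(\gamma,\bxi)\dd\gamma\dd\bxi,\qquad
I(\gamma,\bxi)=\int_{\bR^n}w(\bx)e(\gamma C(\bx)+\bxi\cdot\bL(\bx))\dd\bx.
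\]
Both $\fS$ and $\chi_w$ converge absolutely, and both are positive.
\end{thm}

Chow's main theorem \cite[Theorem 1.1]{Cho2016} is the case in which $h>16+8r$ and $w(\bx)=\exp(-\sum_j(1-x_j^2)^{-1})$ on $(-1,1)^n$. For a single inequality, his condition is $h\ge25$ and ours is $h\ge23$. Neither proof gives a rate of convergence. The gain carries over to his second theorem, where he assumed that $n>16+9r$.

\begin{thm}\label{thm2}
Let $C$ be a rational cubic form in $n>16+7r$ variables, and let $L_1,\ldots,L_r$ be real linear forms whose $rn$ coefficients are algebraically independent over $\bQ$. Then \eqref{system} has an integer solution for all $\btau\in\bR^r$ and $\eta>0$.
\end{thm}

We study the same exponential sum as Chow, namely
\[
g(\alpha_0,\blam)=\sum_{\bx\in\bZ^n}w(\bx/P)e(\alpha_0C(\bx)+\blam\cdot\bx),
\]
and we keep his plan of approximating $\alpha_0$ first and constraining $\blam$ afterwards. His argument prunes the arcs twice, applies Poisson summation, and bounds the resulting complete sums and oscillatory integrals. It then makes a Davenport--Heilbronn dissection with a slowly growing cut-off function, and finally completes the truncated series and integrals.

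We replace these steps by a single inequality. In \S\ref{setup} we write $\alpha_0=a/q+\gamma P^{-3}$ and $H=q(1+|\gamma|)$. In \S\ref{parts} we shift $\bx$ by multiples of $q$, and find that $g$ is negligible unless $q\blam$ lies within about $H/P$ of $\bZ^n$. In \S\ref{MVE} we combine this with a fourth moment estimate, to show that the integral of $|g|$ over a unit cube of linear frequencies is $O(P^{n-r}H^{-33/16})$. This holds for every $\alpha_0$ and loses no factor $P^\eps$, so in \S\ref{DCT} we may let $P\to\infty$ with $q,a,\gamma$ \emph{fixed}. For a fixed denominator, the irrationality hypothesis is very easy to use. Positivity is proved in \S\ref{positivity}, and Theorem \ref{thm2} is deduced in \S\ref{generic}.

Apart from textbook facts, the proof of Theorem \ref{thm1} quotes three classical results: a lattice point count of Davenport and Lewis, Davenport's shrinking lemma, and the $p$-adic solubility of cubic forms in ten variables. None of them involves the forms $L_i$, and all three also underlie \cite{Cho2016}. No result of \cite{Cho2016} is assumed. Our Weyl differencing is that of Davenport and Lewis \cite{DL1964}, carried out with smooth weights. Differencing by multiples of $q$ to neutralise a cubic phase appears in work of Browning, Dietmann and Heath-Brown \cite[\S4]{BDHB}. The use of compactness in \S\ref{DCT} is an elementary remnant of the method of Bentkus, G\"otze and Freeman \cite{BG1999,Fre2002}.

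In \S\ref{equi} we obtain Chow's third theorem from the same estimates.

\begin{thm}\label{thm3}
Let $C$ and $\bL$ be as in Theorem \ref{thm1}, but with $h>16$ in place of \eqref{hyp}. Put $\cZ(P)=\{\bx\in\bZ^n:|\bx|\le P,\ C(\bx)=0\}$. Then the vectors $\bL(\bx)$, for $\bx\in\cZ(P)$, become equidistributed modulo one as $P\to\infty$.
\end{thm}

We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. For a vector $\bx$, we denote by $|\bx|$ its maximum norm, and by $\|\bx\|$ its distance in that norm from the nearest integer vector. The parameter $P$ is at least $2$. Implied constants may depend on $C$, $\bL$, $w$ and the test function $\phi$ introduced below; other dependence is shown by subscripts. We allow $r=0$ in Theorem \ref{thm1}, regarding $\bR^0$ as a point of mass one.

\section{Rational approximation}\label{setup}

Let $\Lambda$ be the $n\times r$ matrix for which $\balp\cdot\bL(\bx)=(\Lambda\balp)\cdot\bx$. Our hypothesis on $\bL$ says that
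\begin{equation}\label{irr}
\Lambda\balp\notin\bQ^n\qquad(\balp\in\bR^r\setminus\{\bzero\}).
\end{equation}
In particular $\Lambda$ has rank $r$, and we order the variables so that its first $r$ rows are linearly independent.

For a smooth, compactly supported function $\phi:\bR^r\to\bR$, put
\[
N(\phi;P)=\sum_{\substack{\bx\in\bZ^n\\C(\bx)=0}}w(\bx/P)\phi(\bL(\bx)).
\]
The indicator function of the box $|\bt-\btau|<\eta$ lies between two such functions, whose integrals can be made arbitrarily close to $(2\eta)^r$. Since $w\ge0$, the formula \eqref{asymp} will follow once we show that
\begin{equation}\label{goal}
P^{r+3-n}N(\phi;P)\to\hat\phi(\bzero)\fS\chi_w\qquad(P\to\infty),
\end{equation}
where
\begin{equation}\label{decay}
\hat\phi(\balp)=\int_{\bR^r}\phi(\bt)e(-\balp\cdot\bt)\dd\bt\ll(1+|\balp|)^{-r-1}.
\end{equation}
By orthogonality and Fourier inversion,
\[
N(\phi;P)=\int_{\bR/\bZ}\int_{\bR^r}\hat\phi(\balp)g(\alpha_0,\Lambda\balp)\dd\balp\dd\alpha_0.
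\]

List the reduced fractions $a/q\in(0,1]$ in order of increasing denominator, breaking ties by the numerator. To each of them attach the (possibly empty) arc of points
\begin{equation}\label{arc}
\alpha_0=\frac aq+\frac\gamma{P^3},\qquad q\le P^{3/2},\quad q|\gamma|\le P^{3/2}.
\end{equation}
These arcs cover $\bR/\bZ$, by Dirichlet's approximation theorem. Let $\Gamma_P(q,a)$ be the set of $\gamma$ satisfying \eqref{arc} for which $\alpha_0$ lies on no earlier arc. Any fixed $\gamma\in\bR$ belongs to $\Gamma_P(q,a)$ for all large $P$, because the finitely many earlier arcs shrink to points other than $a/q$. We now have the exact formula
\begin{equation}\label{exact}
P^{r+3-n}N(\phi;P)=\sum_{q,a}\int_{\Gamma_P(q,a)}T_P(q,a,\gamma)\dd\gamma,
\end{equation}
where the sum is over the listed fractions, and
\begin{equation}\label{Tdef}
T_P(q,a,\gamma)=P^{r-n}\int_{\bR^r}\hat\phi(\balp)g(\alpha_0,\Lambda\balp)\dd\balp.
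\end{equation}
From now on $\alpha_0,q,a,\gamma$ are related by \eqref{arc}, with $(a,q)=1$, and we write
\[
H=q(1+|\gamma|),\qquad\text{so that}\qquad1\le H\le2P^{3/2}.
\]

\section{Summation by parts}\label{parts}

The following lemma will be used twice.

\begin{lemma}\label{shift}
Let $A,q\in\bN$ and $G\ge1$. Let $F:\bR^n\to\bC$ be smooth and zero outside $(-1,1)^n$, with $|F|\le1$ and $|\partial_j^AF|\le G^A$ for each $j$. Let $\psi:\bZ^n\to\bC$ have period $q$ in each variable, with $|\psi|\le1$. Then, for all $\blam\in\bR^n$,
\[
\Sigma(F):=\sum_{\bx\in\bZ^n}F(\bx/P)\psi(\bx)e(\blam\cdot\bx)\ll_AP^n\Bigl(1+\frac{P\|q\blam\|}{qG}\Bigr)^{-A}.
\]
\end{lemma}

\begin{proof}
The trivial bound $O(P^n)$ suffices unless $P\|q\blam\|>qG$, in which case $q<P$. Choose $j$ with $\|q\lambda_j\|=\|q\blam\|$, let $\be_j$ be the $j$th unit vector, and put $\Delta F(\bu)=F(\bu+q\be_j/P)-F(\bu)$. The substitution $\bx\mapsto\bx+q\be_j$ gives $\Sigma(\Delta F)=(e(-q\lambda_j)-1)\Sigma(F)$. Repeating this, we obtain
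\[
\|q\blam\|^A|\Sigma(F)|\le|\Sigma(\Delta^AF)|\ll_AP^n(qG/P)^A,
\]
since $\Delta^AF$ is bounded by $(qG/P)^A$ and vanishes outside $[-A-1,A+1]^n$.
\end{proof}

Observe that $e(\alpha_0C(\bx))=e_q(aC(\bx))e(\gamma C(\bx/P))$. We apply the lemma with $\psi(\bx)=e_q(aC(\bx))$ and $G=1+|\gamma|$, taking for $F(\bu)$ a small constant multiple of $w(\bu)e(\gamma C(\bu))$. For every $A\in\bN$, this yields
\begin{equation}\label{local}
g(\alpha_0,\blam)\ll_AP^n(1+P\|q\blam\|/H)^{-A}.
\end{equation}

\section{A mean value estimate}\label{MVE}

Let $\bB(\bx,\by)$ be the product of the Hessian matrix of $C$ at $\bx$ with the vector $\by$. This is a vector of $n$ bilinear forms with integer coefficients, and $\bB(\bx,\by)=\bB(\by,\bx)$. We quote two results. The first is due to Davenport and Lewis \cite[Lemma 3]{DL1964}.

\begin{lemma}\label{DL}
For $R\ge1$, there are $O(R^{2n-h})$ pairs $\bx,\by\in\bZ^n$ with $|\bx|,|\by|<R$ and $\bB(\bx,\by)=\bzero$.
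\end{lemma}

The second is Davenport's shrinking lemma. It is \cite[Lemma 12.6]{Dav2005}, with the parameters there taken to be $a=(X/\delta)^{1/2}$, $Z_2=(X\delta)^{1/2}$ and $Z_1=ZZ_2$. For an elementary approach to it, see Bernert \cite{Ber2023}.

\begin{lemma}\label{shrink}
Let $M$ be a real symmetric $n\times n$ matrix, and let $X\ge2$, $0<\delta\le1/X$ and $0<Z\le1$. Then
\[
\#\{\by\in\bZ^n:|\by|<X,\ \|M\by\|<\delta\}\ll Z^{-n}\#\{\by\in\bZ^n:|\by|<ZX,\ \|M\by\|<Z\delta\},
\]
where the implied constant depends only on $n$.
\end{lemma}

Put $f(\bz)=w(\bz/P)e(\alpha_0C(\bz))$ and $\rho(\bx)=\sum_{\bz\in\bZ^n}f(\bz+\bx)\overline{f(\bz)}$, so that
\begin{equation}\label{square}
|g(\alpha_0,\blam)|^2=\sum_{|\bx|<2P}\rho(\bx)e(\blam\cdot\bx).
\end{equation}

\begin{lemma}\label{weyl}
We have $\sum_{\bx}|\rho(\bx)|^2\ll P^{3n}H^{-h/2}$.
\end{lemma}

\begin{proof}
Expanding the square gives
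\[
|\rho(\bx)|^2=\sum_{|\by|<2P}\sum_{\bz}f(\bz+\bx+\by)\overline{f(\bz+\bx)f(\bz+\by)}f(\bz).
\]
The phase in the inner sum is $\alpha_0\bB(\bx,\by)\cdot\bz$, plus a term independent of $\bz$. The amplitude is a product of four translates of $w$, evaluated at $\bz/P$. Lemma \ref{shift}, with $q$ and $G$ both replaced by $1$, therefore gives
\begin{equation}\label{diff}
\sum_\bx|\rho(\bx)|^2\ll P^n\sum_{|\bx|,|\by|<2P}(1+P\|\alpha_0\bB(\bx,\by)\|)^{-n-1}.
\end{equation}

Put $X=4P$, and for $0<Z\le1$ let
\[
\mathcal N(Z)=\#\{\bx,\by\in\bZ^n:|\bx|,|\by|<ZX,\ \|\alpha_0\bB(\bx,\by)\|<Z^2/X\}.
\]
Fix $\bx$ in \eqref{diff}. The representative of $\alpha_0\bB(\bx,\by)$ modulo one in $[-1/2,1/2)^n$ lies in $X^{-1}(\bk+[0,1)^n)$ for some $\bk\in\bZ^n$, and then the summand is $O((1+|\bk|)^{-n-1})$. If $\by$ and $\by'$ give the same $\bk$, then $(\bx,\by-\by')$ is counted by $\mathcal N(1)$. Summing over $\bk$ and $\bx$, we see that the double sum in \eqref{diff} is $O(\mathcal N(1))$. Now apply Lemma \ref{shrink} in $\by$ with $\delta=1/X$, and then in $\bx$ with $\delta=Z/X$. It follows that
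\begin{equation}\label{shrunk}
\sum_\bx|\rho(\bx)|^2\ll P^nZ^{-2n}\mathcal N(Z).
\end{equation}

Take $Z=cH^{1/2}/X$, where $c\in(0,1)$ is small in terms of $C$. Let $(\bx,\by)$ be counted by $\mathcal N(Z)$, and let $m$ be a coordinate of $\bB(\bx,\by)$. Then, for some $b\in\bZ$, we have
\[
|m|\le H/8,\qquad|\alpha_0m-b|\le H/(8P^3).
\]
Consequently
\[
|am-bq|\le q|\alpha_0m-b|+q|\gamma m|P^{-3}\le H^2/(8P^3)\le1/2,
\]
so $am=bq$. Hence $q\mid m$, and $|\gamma m|=P^3|\alpha_0m-b|\le H/8$. Thus $|m|(1+|\gamma|)\le H/4$, which says that $|m|\le q/4$, and so $m=0$. We have shown that $\bB(\bx,\by)=\bzero$. Lemma \ref{DL} now gives $\mathcal N(Z)\ll H^{n-h/2}$, and we substitute this into \eqref{shrunk}.
\end{proof}

We come to the inequality on which the proof rests.

\begin{lemma}\label{key}
Assume \eqref{hyp}. Then, uniformly over all translates $\fU$ of $[0,1]^r$,
\[
\int_\fU|g(\alpha_0,\Lambda\balp)|\dd\balp\ll P^{n-r}H^{-33/16}.
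\]
\end{lemma}

\begin{proof}
Write $\Lambda\balp=(\blam',\blam'')$ and $\bx=(\bx',\bx'')$, where $\blam'$ and $\bx'$ comprise the first $r$ coordinates. The linear map $\balp\mapsto\blam'$ is invertible, and the image of $\fU$ is covered by $O(1)$ unit cubes. Hence
\begin{equation}\label{torus}
\int_\fU\Phi(\blam')\dd\balp\ll\int_{\bR^r/\bZ^r}\Phi(\bt)\dd\bt
\end{equation}
for every measurable $\Phi:\bR^r/\bZ^r\to[0,\infty)$. By \eqref{square} and Cauchy's inequality,
\[
|g(\alpha_0,\Lambda\balp)|^4\ll P^{n-r}\sum_{\bx''}\Bigl|\sum_{\bx'}\rho(\bx',\bx'')e(\blam'\cdot\bx')\Bigr|^2.
\]
So \eqref{torus}, Parseval's identity and Lemma \ref{weyl} give
\begin{equation}\label{fourth}
\int_\fU|g(\alpha_0,\Lambda\balp)|^4\dd\balp\ll P^{n-r}\sum_\bx|\rho(\bx)|^2\ll P^{4n-r}H^{-h/2}.
\end{equation}

Put $\eps=1/(12r+12)$ and $Y=H^{1+\eps}/P$, and let $\fE$ be the set of $\balp\in\fU$ with $\|q\blam'\|\le Y$. Multiplication by $q$ preserves the measure on $\bR^r/\bZ^r$, so \eqref{torus} shows that $\fE$ has measure $O(Y^r)$. By H\"older's inequality and \eqref{fourth},
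\[
\int_\fE|g(\alpha_0,\Lambda\balp)|\dd\balp\ll Y^{3r/4}P^{n-r/4}H^{-h/8}\le P^{n-r}H^{3r/4+1/16-h/8}.
\]
The last exponent is at most $-33/16$, since $h\ge17+6r$. On the complement we use \eqref{local} with $A>r$, together with \eqref{torus} and the same invariance of measure. This gives
\[
\int_{\fU\setminus\fE}|g(\alpha_0,\Lambda\balp)|\dd\balp\ll_AP^n\int_{|\bt|>Y}(P|\bt|/H)^{-A}\dd\bt\ll_AP^{n-r}H^{(1+\eps)r-\eps A},
\]
which is acceptable when $A$ is large enough in terms of $r$.
\end{proof}

\section{Dominated convergence}\label{DCT}

In this section we prove \eqref{goal}. Splitting the integral \eqref{Tdef} into unit cubes, we infer from \eqref{decay} and Lemma \ref{key} that
\begin{equation}\label{dominate}
T_P(q,a,\gamma)\ll q^{-33/16}(1+|\gamma|)^{-33/16}.
\end{equation}
As $33/16>2$, this majorant has a finite sum over $q,a$ and integral over $\gamma\in\bR$. We may therefore take the limit in \eqref{exact} term by term.

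\begin{lemma}\label{limit}
Fix $q,a$ and $\gamma$. Then, as $P\to\infty$,
\[
T_P(q,a,\gamma)\to\hat\phi(\bzero)q^{-n}S_{q,a}\int_{\bR^r}I(\gamma,\bxi)\dd\bxi.
\]
\end{lemma}

\begin{proof}
Let $R\ge1$. By \eqref{decay} and Lemma \ref{key}, the range $|\balp|>R$ contributes $O(1/R)$ to $T_P(q,a,\gamma)$, uniformly in $P$. It is thus enough to show, for each fixed $R$, that the contribution of $|\balp|\le R$ has the stated limit. With $\balp=\bxi/P$, this contribution is
\begin{equation}\label{rescaled}
\int_{|\bxi|\le RP}\hat\phi(\bxi/P)P^{-n}g(\alpha_0,\Lambda\bxi/P)\dd\bxi.
\end{equation}
For fixed $\bxi$ we have
\begin{align}
P^{-n}g(\alpha_0,\Lambda\bxi/P)&=P^{-n}\sum_\bx e_q(aC(\bx))w(\bx/P)e\bigl(\gamma C(\bx/P)+\bxi\cdot\bL(\bx/P)\bigr)\notag\\
&\to q^{-n}S_{q,a}I(\gamma,\bxi),\label{riemann}
\end{align}
because each residue class modulo $q$ contributes a Riemann sum.

To dominate the integrand, note that
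\[
\|q\Lambda\balp\|\gg_{q,R}|\balp|\qquad(|\balp|\le R).
\]
Indeed, near the origin the left side equals $q|\Lambda\balp|$, and $\Lambda$ is injective. Away from the origin it is continuous and, by \eqref{irr}, never zero, so compactness bounds it from below. Hence \eqref{local} shows that the integrand in \eqref{rescaled} is $O_{q,\gamma,R}((1+|\bxi|)^{-r-1})$. The lemma follows by dominated convergence.
\end{proof}

Next, apply Lemma \ref{key} with $\fU=[-1/2,1/2]^r$, and substitute $\balp=\bxi/P$. By \eqref{riemann} and Fatou's lemma,
\[
q^{-n}|S_{q,a}|\int_{\bR^r}|I(\gamma,\bxi)|\dd\bxi\ll q^{-33/16}(1+|\gamma|)^{-33/16}
\]
for all $q,a,\gamma$. The case $q=1$ shows that $\chi_w$ converges absolutely. The case $\gamma=0$ does the same for $\fS$, since $I$ is continuous and $I(0,\bzero)>0$.

Finally, recall that each fixed $\gamma$ eventually lies in $\Gamma_P(q,a)$. By \eqref{dominate}, Lemma \ref{limit} and dominated convergence, the right side of \eqref{exact} tends to
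\[
\hat\phi(\bzero)\sum_{q,a}q^{-n}S_{q,a}\int_\bR\int_{\bR^r}I(\gamma,\bxi)\dd\bxi\dd\gamma=\hat\phi(\bzero)\fS\chi_w.
\]
This proves \eqref{goal}, and with it \eqref{asymp}.

\section{Positivity of the local densities}\label{positivity}

For $\fS$ we use the classical argument, as Chow does. Absolute convergence gives an absolutely convergent product $\fS=\prod_p\sigma_p$, where
\[
\sigma_p=\lim_{k\to\infty}p^{k(1-n)}\#\{\bx\bmod p^k:C(\bx)\equiv0\bmod p^k\}.
\]
By Hensel's lemma, we have $\sigma_p>0$ if $C$ has a nonsingular zero over $\bQ_p$; see \cite[\S7]{Bir1962}. It remains to find such a zero.

Let $\cD$ be the space of $\bv\in\bQ^n$ for which the quadratic form $\bv\cdot\nabla C$ is identically zero. By Euler's identity $C$ vanishes on $\cD$, so a complement $W$ of $\cD$ has dimension at least $h\ge10$. Demyanov \cite{Dem1950} (for $p\ne3$) and Lewis \cite{Lew1952} proved that every cubic form over $\bQ_p$ in at least ten variables has a nontrivial zero. Hence $C(\bv)=0$ for some nonzero $\bv\in W\otimes\bQ_p$. As $\cD$ is defined by rational linear equations and $\bv\notin\cD\otimes\bQ_p$, the form $Q=\bv\cdot\nabla C$ is nonzero. If $\nabla C(\bv)\ne\bzero$, we are done. Otherwise
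\[
C(\by+t\bv)=C(\by)+tQ(\by)
\]
identically. Choosing $\by$ with $Q(\by)\ne0$, and $t=-C(\by)/Q(\by)$, we obtain a zero at which the derivative of $C$ along $\bv$ is nonzero. Thus $\fS>0$.

We treat $\chi_w$ as a real density, in the spirit of Schmidt \cite{Sch1985}. Let $\mu$ be the image of the measure $w(\bx)\dd\bx$ under the map $(C,\bL):\bR^n\to\bR^{r+1}$. The Fourier transform of $\mu$ is $I(-\gamma,-\bxi)$, which is integrable. By Fourier inversion, the measure $\mu$ has a continuous density whose value at the origin is $\chi_w$, so
\[
\chi_w=\lim_{\delta\to0^+}(2\delta)^{-r-1}\mu([-\delta,\delta]^{r+1}).
\]
Fix a ball $\mathcal B$ about the origin on which $w\gg1$. It suffices to show, for small $\delta$, that the points $\bx\in\mathcal B$ with $|C(\bx)|\le\delta$ and $|\bL(\bx)|\le\delta$ have volume $\gg\delta^{r+1}$.

If $C$ vanishes on $\ker\bL$, then $C(\bx)\ll|\bL(\bx)|$ on $\mathcal B$, and the volume is even $\gg\delta^r$. Otherwise, fix a short vector $\bv\in\ker\bL$ with $C(\bv)>0$. As $C$ is odd, there is a ball $\mathcal Y$ about the origin in $\bv^\perp$ such that
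\[
\by\pm\bv\in\mathcal B,\qquad C(\by-\bv)<0<C(\by+\bv)\qquad(\by\in\mathcal Y).
\]
For $\by\in\mathcal Y$, the function $t\mapsto C(\by+t\bv)$ on $[-1,1]$ has a zero and has derivative $O(1)$. It is therefore at most $\delta$ in modulus on an interval of length $\gg\delta$. Moreover $\bL(\by+t\bv)=\bL(\by)$, and the $\by\in\mathcal Y$ with $|\bL(\by)|\le\delta$ have $(n-1)$-dimensional volume $\gg\delta^r$. Thus $\chi_w>0$, and Theorem \ref{thm1} is proved.

\section{Generic linear forms}\label{generic}

We deduce Theorem \ref{thm2} by Chow's dichotomy on the size of $h$, shortening the linear algebra.

\begin{lemma}\label{kron}
Let $\bL$ be as in Theorem \ref{thm2}, and let $\bz_0,\ldots,\bz_r\in\bZ^n$ be linearly independent. If $\balp\in\bR^r$ and $\balp\cdot\bL(\bz_j)\in\bQ$ for every $j$, then $\balp=\bzero$.
\end{lemma}

\begin{proof}
The numbers $L_i(\bz_j)$ are among the coefficients of $\bL$ in a new basis of $\bQ^n$, so they are algebraically independent. Let $D_j$ be the determinant with columns $\bL(\bz_k)$, for $k\ne j$. As polynomials in the $L_i(\bz_k)$, the $D_j$ are nonzero and have no monomial in common, so they are linearly independent over $\bQ$. Cramer's rule gives $\sum_j(-1)^jD_j\bL(\bz_j)=\bzero$. Taking the scalar product with $\balp$, we find that every $\balp\cdot\bL(\bz_j)$ vanishes. Since $D_0\ne0$, it follows that $\balp=\bzero$.
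\end{proof}

Taking the $\bz_j$ to be unit vectors shows that \eqref{irr} holds. If $h>16+6r$, then Theorem \ref{thm1} supplies a solution to \eqref{system}. If not, then $n-h\ge r+1$, so $C$ vanishes on the span of some linearly independent $\bz_0,\ldots,\bz_r\in\bZ^n$. By Lemma \ref{kron} and Kronecker's theorem, the group generated by the $\bL(\bz_j)$ is dense in $\bR^r$. Some integer combination of the $\bz_j$ therefore solves \eqref{system}, and Theorem \ref{thm2} follows.

\section{Equidistribution}\label{equi}

We now prove Theorem \ref{thm3}. Fix a nonzero $\bk\in\bZ^r$, and put $\blam=\Lambda\bk\notin\bQ^n$. By Weyl's criterion, our task is to show that
\begin{equation}\label{weylgoal}
\sum_{\bx\in\cZ(P)}e(\blam\cdot\bx)=o(\#\cZ(P)).
\end{equation}
Let $0<\theta<1$, and choose a weight $w\le1$ which equals $1$ on $[-\theta,\theta]^n$. Put $N_0(P)=\sum_{C(\bx)=0}w(\bx/P)$. By the case $r=0$ of Theorem \ref{thm1}, this is asymptotic to a positive multiple of $P^{n-3}$. The dissection of \S\ref{setup} gives
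\[
P^{3-n}\sum_{C(\bx)=0}w(\bx/P)e(\blam\cdot\bx)=\sum_{q,a}\int_{\Gamma_P(q,a)}P^{-n}g(\alpha_0,\blam)\dd\gamma.
\]
The integrand is $O(H^{-h/8})$, by \eqref{square}, Cauchy's inequality and Lemma \ref{weyl}. For fixed $q,a,\gamma$ it tends to zero, by \eqref{local}, because $\|q\blam\|>0$. As $h>16$, dominated convergence shows that the weighted sum is $o(N_0(P))$.

The indicator function of $|\bx|\le P$ lies between $w(\bx/P)$ and $w(\theta\bx/P)$. The sum in \eqref{weylgoal} therefore differs from the weighted sum by at most
\[
N_0(P/\theta)-N_0(P)=(\theta^{3-n}-1+o(1))N_0(P).
\]
Since $N_0(P)\le\#\cZ(P)$, and $\theta$ may be arbitrarily close to $1$, we obtain \eqref{weylgoal}.

\section{The singular locus}

As in \cite{Cho2016}, one may replace $h$ by $n-\sigma$ in Theorems \ref{thm1} and \ref{thm3}, where $\sigma$ is the dimension of the complex affine variety $\nabla C=\bzero$. Their proofs use $h$ only in Lemma \ref{DL} and as a lower bound for the codimension of $\cD$. The cone $\bB(\bx,\by)=\bzero$ meets the diagonal $\bx=\by$ in a copy of the singular locus, so its dimension is at most $n+\sigma$. Hence it has $O(R^{n+\sigma})$ integer points with $|\bx|,|\by|<R$; see \cite[Lemma 3.1]{Bir1962}. Also $\cD$ lies in the singular locus, so its codimension is at least $n-\sigma$. In particular, the conclusions of Theorem \ref{thm1} hold for every nonsingular cubic form in more than $16+6r$ variables.

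\begin{thebibliography}{99}

\bibitem{BG1999} V. Bentkus and F. G\"otze, \emph{Lattice point problems and distribution of values of quadratic forms}, Ann. of Math. (2) \textbf{150} (1999), 977--1027.

\bibitem{Ber2023} C. Bernert, \emph{The singular series of a cubic form in many variables and a new proof of Davenport's shrinking lemma}, arXiv:2310.02036.

\bibitem{Bir1962} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem{BDHB} T. D. Browning, R. Dietmann and D. R. Heath-Brown, \emph{Rational points on intersections of cubic and quadric hypersurfaces}, J. Inst. Math. Jussieu \textbf{14} (2015), 703--749.

\bibitem{Cho2016} S. Chow, \emph{Equidistribution of values of linear forms on a cubic hypersurface}, Algebra Number Theory \textbf{10} (2016), 421--450; arXiv:1504.07837.

\bibitem{Dav2005} H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd ed., Cambridge University Press, 2005.

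\bibitem{DL1964} H. Davenport and D. J. Lewis, \emph{Non-homogeneous cubic equations}, J. London Math. Soc. \textbf{39} (1964), 657--671.

\bibitem{Dem1950} V. B. Demyanov, \emph{On cubic forms in discretely normed fields}, Dokl. Akad. Nauk SSSR \textbf{74} (1950), 889--891.

\bibitem{Fre2002} D. E. Freeman, \emph{Asymptotic lower bounds and formulas for Diophantine inequalities}, Number theory for the millennium II (Urbana, IL, 2000), A K Peters, 2002, 57--74.

\bibitem{Lew1952} D. J. Lewis, \emph{Cubic homogeneous polynomials over $p$-adic number fields}, Ann. of Math. (2) \textbf{56} (1952), 473--478.

\bibitem{Sar2014} O. Sargent, \emph{Equidistribution of values of linear forms on quadratic surfaces}, Algebra Number Theory \textbf{8} (2014), 895--932.

\bibitem{Sch1985} W. M. Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. \textbf{154} (1985), 243--296.

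\end{thebibliography}

\end{document}
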